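# A short proof of the principal-inertia bound on error probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calmon, Makhdoumi, Médard, Varia, Christiansen and Duffy bound the probability of guessing $X$ from $Y$ in terms of the law of $X$ and all the principal inertia components of $(X,Y)$. We prove their theorem at full strength in two short steps, by passing through the total variance of the posterior. The only tools assumed are the spectral theorem and $\mathbb E Z\le(\mathbb E Z^2)^{1/2}$. The same proof covers list decoding. An appendix gives a short proof of their criterion for perfect privacy.

## 1. The theorem

Let $X$ take values in $[m]=\{1,\dots,m\}$, $m\ge2$, with probabilities $p_1\ge\dots\ge p_m>0$. Let $Y$ take finitely many values, each with positive probability. Write $\|\cdot\|$ for the Euclidean norm, $t_+=\max(t,0)$, and $\sqrt p=(\sqrt{p_1},\dots,\sqrt{p_m})^T$.

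The posterior is the random vector $\pi$ with $\pi_i=\Pr(X=i\mid Y)$, so $\mathbb E\pi=p$. The best probability of guessing $X$ from $Y$ is
$$P_c=1-P_e(X|Y)=\mathbb E\max_i\pi_i .$$

Let $Q_{iy}=p_{X,Y}(i,y)/\sqrt{p_i\,p_Y(y)}$ and $M=QQ^T$. Then
$$M_{ij}=\frac{\mathbb E[\pi_i\pi_j]}{\sqrt{p_ip_j}}. \tag{1}$$
The matrix $M$ is positive semidefinite, and $M\sqrt p=\sqrt p$ because $\sum_j\pi_j=1$. Its other eigenvalues
$$\lambda_1\ge\dots\ge\lambda_{m-1}\ge0$$
are the **principal inertia components** (PICs). This is the singular-value definition in [1, 2], padded with zeros when $Y$ has fewer than $m$ values. Set $\lambda_m=0$.

For $k\in[m]$, define
$$F_k(\lambda)=\sum_{i\le k}\lambda_ip_i+\sum_{i>k}\lambda_{i-1}p_i-\lambda_k\|p\|^2 .$$
Let $k^*=\max\{k:p_k\ge\|p\|^2\}$, which exists because $p_1\ge\|p\|^2$.

**Theorem 1.** For every $k\in[m]$ and every $\beta\in\mathbb R$,
$$P_e(X|Y)\ \ge\ 1-\beta-\sqrt{F_k(\lambda)+\sum_{i=1}^m(p_i-\beta)_+^2}. \tag{2}$$
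For $k=k^*$, the bound remains true if $\lambda_1,\dots,\lambda_{m-1}$ are replaced by any upper bounds on them.

Taking $k=k^*$ and the best $\beta\in[0,p_2]$ gives exactly the main bound of Calmon et al. [1, Theorem 6], which first appeared as [2, Theorem 3].

## 2. Previous work and what is new

The only proof of the full theorem that I know is the original one [1, Appendix C], [2]. It proceeds as follows.

1. Fix an estimator $\hat X$, take the singular value decomposition for $(X,\hat X)$, and apply Cauchy–Schwarz twice.
2. Apply von Neumann's trace inequality.
3. Return from $\hat X$ to $Y$ by a data processing theorem for the individual PICs.
4. Constrain an auxiliary spectrum by Cauchy's interlacing theorem.
5. Form a linear program over that spectrum and pass to its dual.
6. Bound a nonlinear program over the law of $\hat X$ by its Lagrange dual.
7. Minimize the dual objective from step 5 in a separate lemma.

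Other related bounds use less of the spectrum. Guntuboyina [3] has a $\chi^2$ bound for the uniform prior. Li and El Gamal [4] bound the guessing advantage using $\lambda_1$ alone.

**The contribution here is the proof in Section 3.** It uses no estimator, data processing, interlacing or duality, and it solves no optimization problem. Two choices replace these steps:

- Measure the distance from the posterior to the *truncated prior* $\min(p,\beta)$.
- Lower the trivial eigenvalue of $M$ from $1$ to $\lambda_k$. This explains why $\lambda_k$ is repeated in $F_k$.

The ingredients have classical antecedents. The case $\beta=0$ of Step 1 below is Devijver's bound $P_c\le(\mathbb E\|\pi\|^2)^{1/2}$ [5]. Introducing a threshold to bound an expected maximum is a standard device [6, 7]. Inequality (5) is the classical rearrangement inequality behind von Neumann's trace inequality, and I include its standard proof. No result of [1] or [2] is used.

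## 3. Proof of Theorem 1

Let
$$V=\mathbb E\|\pi-p\|^2=\mathbb E\|\pi\|^2-\|p\|^2 .$$

**Step 1: bound $P_c$ in terms of $V$.** Put $a_i=\min(p_i,\beta)$. For every $i$,
$$\pi_i=a_i+(\pi_i-a_i)\le\beta+\|\pi-a\| .$$
Since $\mathbb E\pi=p$, we have $\mathbb E\|\pi-a\|^2=V+\|p-a\|^2$. Also $p_i-a_i=(p_i-\beta)_+$. Hence
$$P_c\le\beta+\mathbb E\|\pi-a\|\le\beta+\sqrt{V+\sum_i(p_i-\beta)_+^2}. \tag{3}$$

**Step 2: show $V\le F_k(\lambda)$.** Put $\mu_j=\lambda_j$ for $j\le k$ and $\mu_j=\lambda_{j-1}$ for $j>k$. The entries $\mu_j$ with $j\ne k$ are exactly the PICs. So there is an orthonormal basis $u_1,\dots,u_m$ with $u_k=\sqrt p$ and $Mu_j=\mu_ju_j$ for $j\ne k$. Thus
$$M=\sum_j\mu_j\,u_ju_j^T+(1-\lambda_k)\sqrt p\,\sqrt p^{\,T}.$$
By (1), $\mathbb E\|\pi\|^2=\sum_ip_iM_{ii}$. Writing $w_{ij}=u_j(i)^2$, we obtain
$$V=\sum_{i,j}w_{ij}\,p_i\mu_j-\lambda_k\|p\|^2 . \tag{4}$$

Every row and column of the nonnegative matrix $(w_{ij})$ sums to $1$. It follows that, for all nonnegative nonincreasing vectors $x,z\in\mathbb R^m$,
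$$\sum_{i,j}w_{ij}\,x_iz_j\le\sum_ix_iz_i . \tag{5}$$
Indeed, such vectors are nonnegative combinations of the indicators of $[1],\dots,[m]$, and both sides are bilinear. For the indicators of $[r]$ and $[t]$, (5) says that an $r\times t$ block of $(w_{ij})$ has sum at most $\min(r,t)$. This holds by the row and column sums.

Applying (5) to $p$ and $\mu$ in (4) gives
$$V\le\sum_ip_i\mu_i-\lambda_k\|p\|^2=F_k(\lambda).$$
Together with (3), this proves (2).

Finally, the only negative term of $F_{k^*}$ combines with $\lambda_{k^*}p_{k^*}$ to give $\lambda_{k^*}(p_{k^*}-\|p\|^2)$, whose coefficient is nonnegative. So $F_{k^*}$ is nondecreasing in each $\lambda_j$, and upper bounds may be substituted. ∎

## 4. Consequences of the proof

Nothing in this section is needed for Theorem 1.

**The index $k^*$ is optimal.** For $k<m$,
$$F_{k+1}(\lambda)-F_k(\lambda)=(\lambda_k-\lambda_{k+1})(\|p\|^2-p_{k+1}).$$
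This is nonpositive for $k<k^*$ and nonnegative for $k\ge k^*$. Thus $k^*$ gives the best of the bounds (2).

**General observations.** The proof sees $Y$ only through the bounded vector $\pi$. It therefore holds word for word when $Y$ takes values in any measurable space, with $M$ defined by (1).

**List decoding.** Let $P_c^{(L)}$ be the best probability that a list of $L\le m$ guesses based on $Y$ contains $X$. For every set $A$ of size $L$, Cauchy–Schwarz gives $\sum_{i\in A}\pi_i\le L\beta+\sqrt L\,\|\pi-a\|$. Using this as the first line of Step 1 yields
$$P_c^{(L)}\le L\beta+\sqrt{L\Big(F_k(\lambda)+\sum_i(p_i-\beta)_+^2\Big)} .$$

**Step 1 is the best possible bound in terms of $p$ and $V$.** Fix $0\le\beta<p_2$, and put $b=p-a$ and $R=\sum_ib_i>0$. Let $Y=j$ with probability $b_j/R$. Given $Y=j$, let $X$ have law $a+Re_j$, where $e_j$ is the $j$th coordinate vector.

Then $X$ has law $a+b=p$. Since $a_j=\beta$ whenever $b_j>0$, almost surely $\max_i\pi_i=\beta+R$ and $\|\pi-a\|=R$. So (3) is an equality.

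Here $V=R^2-\|b\|^2$. This is continuous in $\beta$, equals its largest possible value $1-\|p\|^2$ at $\beta=0$, and tends to $0$ as $\beta\uparrow p_2$. For $V=0$, equality holds in (3) at $\beta=p_2$. Every possible value of $V$ is therefore covered, which explains the range $[0,p_2]$ in [1].

These extremal laws are not new. They are the ones that occur in sharp Fano inequalities with a fixed prior; see Ho and Verdú [8] and, for general concave functions of the posterior, Sakai [9].

## Appendix. The perfect-privacy criterion

For completeness we also prove the headline privacy result of [1], its Theorem 10.

Let $S$ be a finite random variable jointly distributed with $X$. Write $p'$ for its law, and assume $\sigma=\min_sp'(s)>0$. Let $M$ now be the matrix (1) for the pair $(X,S)$, and put $\delta=\lambda_{m-1}$. Because of the zero padding, this is the coefficient $\delta(p_{S,X})$ of [1].

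For a function $f$ on $[m]$, set $v_i=\sqrt{p_i}f(i)$. Then
$$\mathbb Ef(X)=v^T\sqrt p,\qquad \mathbb E[f(X)^2]=\|v\|^2,\qquad \mathbb E\big[\mathbb E[f(X)|S]^2\big]=v^TMv .$$
By the spectral theorem,
$$\delta=\min\Big\{\mathbb E\big[\mathbb E[f(X)|S]^2\big]:\ \mathbb Ef(X)=0,\ \mathbb E[f(X)^2]=1\Big\}. \tag{6}$$
Let $v^*$ be the infimum of $I(S;Y)/I(X;Y)$ over Markov chains $S\to X\to Y$ with $Y$ finite and $I(X;Y)>0$.

**Theorem 2.** The following are equivalent.

- (a) $\delta=0$.
- (b) Some chain $S\to X\to Y$ has $I(S;Y)=0<I(X;Y)$.
- (c) $v^*=0$.

Moreover, $v^*\ge\sigma\delta/2$.

The equivalence of (a) and (b) goes back, in the language of linear dependence, to Berger and Yeung [10]. It already has a short proof; see Rassouli and Gündüz [11], who also treat (c). The construction below is that of [1]. For (c), one chain of inequalities replaces the variational, Hessian and limiting arguments of [1]. It adapts Makur and Zheng's comparison of contraction coefficients [12] to the bottom of the spectrum.

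**Proof.** (a)⇒(b). Take a minimizer $f$ in (6) and rescale it so that $|f|\le1$. Generate a bit $Y$ from $X$ with $\Pr(Y=1|X)=(1+f(X))/2$. Since $f$ is nonconstant, $I(X;Y)>0$. Since $\mathbb E[f(X)|S]=0$, we have $\Pr(Y=1|S)=1/2$, so $I(S;Y)=0$.

(b)⇒(c) is immediate.

For (c)⇒(a), it suffices to prove $v^*\ge\sigma\delta/2$. Given a chain and a value $y$, let $q$ and $q'$ be the laws of $X$ and $S$ given $Y=y$. The function $f=q/p-1$ has mean zero, and the Markov property gives $\mathbb E[f(X)|S=s]=q'(s)/p'(s)-1$. Write $\chi^2(q\|p)=\sum_i(q_i-p_i)^2/p_i$, and let $D$ be relative entropy in nats. Then
$$D(q'\|p')\ \ge\ \tfrac12\|q'-p'\|_1^2\ \ge\ \tfrac{\sigma}{2}\chi^2(q'\|p')\ \ge\ \tfrac{\sigma\delta}{2}\chi^2(q\|p)\ \ge\ \tfrac{\sigma\delta}{2}D(q\|p).$$
The first step is Pinsker's inequality. The second uses $\|\cdot\|_1\ge\|\cdot\|$ and $p'\ge\sigma$, the third uses (6), and the fourth uses $\ln t\le t-1$. Averaging over $y$ gives $I(S;Y)\ge\frac{\sigma\delta}{2}I(X;Y)$. ∎
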